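\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb Z_{\geq0}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}_{\mathbb Z}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\title{A Positive Series for the Volume and the Lattice Points\\ of the Birkhoff Polytope via Raising and Lowering Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n(r)$ be the number of $n\times n$ semimagic squares with line sum $r$. We give an exact formula for $H_n(r)$ as Good's classical estimate times a sum of nonnegative terms. The $j$th term is one explicit rational function of $n$ and $r$, and it involves only tables whose entries add up to at most $j$. The first $J$ terms determine $H_n(r)$ with relative error $O(1/J)$, uniformly over all $n\geq3$ and $r\geq1$. Letting $r\to\infty$ expresses the volume of the $n$th Birkhoff polytope as a ratio of factorials times a convergent series of nonnegative rational functions of $n$. Every partial sum is a lower bound. The formula comes from an $\mathfrak{sl}_2$ symmetry of contingency tables, which also reduces the error bound to an estimate for one ratio of two counts. The exact formula extends to the World Cup problem.
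\end{abstract}

\noindent\textbf{Keywords.} Birkhoff polytope; semimagic square; Ehrhart polynomial; contingency table; raising and lowering operators.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 05A15; Secondary 05A16, 05E05, 52B20.

\section{Introduction}

The Birkhoff polytope $\B_n$ consists of the nonnegative real $n\times n$ matrices in which every row and column has sum $1$. Its dimension is $d=(n-1)^2$. The integer points of $r\B_n$ are the semimagic squares with line sum $r$, and we denote their number by $H_n(r)$.

In 1973, Stanley~\cite{S73} and Ehrhart showed that $H_n(r)$ is a polynomial in $r$. Its leading coefficient is $\Vol(\B_n)/d!$, where $\Vol$ is the normalized volume. The volume was computed for $n\leq8$ by Chan and Robbins~\cite{CR} in 1999, and for $n\leq10$ by Beck and Pixton~\cite{BP} in 2003. In 2009, De Loera, Liu, and Yoshida~\cite{DLY} expressed it as a signed sum over permutations and trees. In 2026, Jiang, Xin, Zhang, and Zhong~\cite{JXZZ} obtained the complete polynomials for $n\leq14$. Pak~\cite{Pak} and De Loera and Kim~\cite{DK} discuss the problem of finding a formula for all $n$.

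Approximate formulas go back to Good~\cite{Good}, who treated the row and column conditions as independent events. This gives the estimate
\begin{equation}\label{eq:good}
 G_n(r)=\binom{r+n-1}{n-1}^{2n}\Big/\binom{nr+n^2-1}{n^2-1}.
\end{equation}
The ratio $H_n(r)/G_n(r)$ tends to $e^{1/2}$ as $n\to\infty$ in the sparse range treated by Greenhill and McKay~\cite{GM}, and in the dense range treated by Canfield and McKay~\cite{CM}. The latter result also gives the asymptotic volume~\cite{CMV}. These estimates do not determine the value at any particular order.

We show that Good's estimate is the first term of an exact expansion. There are three main results.
\begin{enumerate}
\item For all $n\geq2$ and $r\geq1$,
\[
 H_n(r)=G_n(r)\sum_{j=0}^{nr}\tau_j(n,r),\qquad \tau_0=1,\quad \tau_j\geq0,
\]
where each $\tau_j$ is an explicit rational function of $n$ and $r$ (Theorem~\ref{thm:exact}).
\item For $n\geq3$, discarding the terms with $j\geq J$ causes a relative error of at most $C/J$, where $C$ depends on neither $n$ nor $r$ (Theorem~\ref{thm:tail}).
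\item For every $n\geq3$, the volume is given by the convergent series
\[
 \Vol(\B_n)=\frac{d!\,(n^2-1)!}{(n-1)!^{\,2n}\,n^{n^2-1}}
 \left(1+\frac{(n^2+2)(n^2+3)(n-1)^2}{2n^4(n+1)^2}+\cdots\right).
\]
Its terms are explicit nonnegative rational functions of $n$, and the same error bound holds (Theorem~\ref{thm:volume}).
\end{enumerate}

We regard the number of tables with row sums $\alpha$ and column sums $\beta$ as a bilinear form. The operators that add a unit to a margin and remove a unit from it are adjoint for this form, and they generate $\mathfrak{sl}_2$. The count $H_n(r)$ is the squared length of one vector. Decomposing that vector gives the exact formula. A weighted first moment of the terms then equals an explicit expression in the ratio of two neighboring counts. Since the terms are nonnegative, an estimate for this ratio bounds the whole tail.

Several ingredients are known in other settings. The bilinear form is the Hall scalar product~\cite[Chapter~7]{EC2}. The operators are a form of Kerov's operators~\cite{Ok}, and they also occur in models of heat conduction~\cite{GKRV}. The decomposition corresponds to multivariate Hahn polynomials, and the inversion in Subsection~\ref{sec:terms} is the one used for their reproducing kernels~\cite{GS}. For multinomial tables, expansions of the joint law of the margins are due to Aitken and Gonin and to Griffiths; see~\cite{Gr}. Ratios of neighboring counts are central to the work of Liebenau and Wormald~\cite{LW}, and Subsection~\ref{sec:stein} is a resampling argument in the manner of Stein~\cite{Stein}.

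Section~\ref{sec:method} derives the exact formula, and Section~\ref{sec:conv} proves the error bound. Section~\ref{sec:volume} treats the volume, the resulting algorithm, and examples. Section~\ref{sec:wc} concerns the World Cup problem. Section~\ref{sec:end} states what remains unresolved.

\section{An operator method for counting semimagic squares}\label{sec:method}

Throughout, $n\geq2$ and $q=n^2$. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $\ff xk=x(x-1)\cdots(x-k+1)$.

\subsection{Tables as a bilinear form}

Let $T(\alpha,\beta)$ count the nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$. Let $V_N$ be the real vector space with basis $e_\alpha$, indexed by the vectors $\alpha\in\N^n$ of sum $|\alpha|=N$. Define
\[
 \langle e_\alpha,e_\beta\rangle=T(\alpha,\beta),\qquad \|v\|^2=\langle v,v\rangle.
\]
The Robinson--Schensted--Knuth correspondence gives $T(\alpha,\beta)=\sum_\mu K_{\mu\alpha}K_{\mu\beta}$, where the $K_{\mu\alpha}$ are Kostka numbers~\cite[Section~7.12]{EC2}. Hence the form is symmetric and positive semidefinite.

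\subsection{Raising and lowering operators}

Let $\varepsilon_i$ be the $i$th unit vector, and put
\[
 Re_\alpha=\sum_i(\alpha_i+1)e_{\alpha+\varepsilon_i},\qquad
 Le_\alpha=\sum_{i:\,\alpha_i>0}(\alpha_i+n-1)e_{\alpha-\varepsilon_i}.
\]

\begin{lemma}\label{lem:adjoint}
For $u\in V_N$ and $v\in V_{N+1}$, we have $\langle Ru,v\rangle=\langle u,Lv\rangle$. Moreover, $LR-RL$ acts on $V_N$ as the scalar $2N+q$.
\end{lemma}
\begin{proof}
Consider the triples $(A,i,j)$ such that $A$ has margins $(\alpha,\beta-\varepsilon_j)$, with weight $A_{ij}+1$. Summing first over $i$ gives the total weight
\[
 \sum_{j:\,\beta_j>0}(\beta_j+n-1)T(\alpha,\beta-\varepsilon_j).
\]
Alternatively, add $1$ to the entry $(i,j)$. The new matrix has margins $(\alpha+\varepsilon_i,\beta)$, and the weight is its $(i,j)$ entry. Summing over $j$ now gives $\sum_i(\alpha_i+1)T(\alpha+\varepsilon_i,\beta)$. This proves adjointness.

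Operations on different coordinates commute. Coordinate $i$ contributes
\[
 (\alpha_i+1)(\alpha_i+n)-\alpha_i(\alpha_i+n-1)=2\alpha_i+n
\]
to the commutator.
\end{proof}

For $0\leq j\leq N$, put $V_{N,j}=R^{N-j}(V_j\cap\ker L)$ and $\omega_j=j(j+q-1)$.

\begin{proposition}\label{prop:decomp}
The space $V_N$ is the orthogonal direct sum of $V_{N,0},\ldots,V_{N,N}$. The operator $RL$ acts on $V_{N,j}$ as the scalar
\[
 \omega_N-\omega_j=(N-j)(N+j+q-1).
\]
For $j<N$, the operator $L$ maps $V_{N,j}$ into $V_{N-1,j}$.
\end{proposition}
\begin{proof}
For $u\in V_j\cap\ker L$ and $j<N$, the commutation relation gives
\[
 LR^{N-j}u=\sum_{i=j}^{N-1}(2i+q)\,R^{N-j-1}u=(\omega_N-\omega_j)R^{N-j-1}u.
\]
This proves the last two assertions. If $V_{N-1}$ has the stated decomposition, then $LR$ is invertible on it. Thus $R$ is injective there and $V_N=(V_N\cap\ker L)\oplus RV_{N-1}$, so the decomposition follows by induction. The summands are orthogonal because $RL$ is symmetric for the form and has distinct eigenvalues on them.
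\end{proof}

\subsection{Computation of the terms}\label{sec:terms}

Fix $r\geq1$ and put $N=nr$. For a partition $\mu$ with $\ell$ parts, of which $m_i$ equal $i$, define
\[
 w_\mu=\frac{\ff n\ell}{\prod_i m_i!}\prod_{i=1}^{\ell}\frac{\ff r{\mu_i}}{(n)_{\mu_i}}.
\]
For $0\leq k\leq N$, set
\begin{equation}\label{eq:rho}
 \rho_k=\frac{k!\,(q)_k}{(\ff Nk)^2}\sum_{\mu,\nu\vdash k}T(\mu,\nu)\,w_\mu w_\nu.
\end{equation}
The integers $T(\mu,\nu)$ here do not depend on $n$ or $r$. Finally, let $\tau_0=1$ and
\begin{equation}\label{eq:tau}
 \tau_j(n,r)=\frac{\ff Nj}{(N+q)_j}\,\frac{2j+q-1}{j!}
 \sum_{k=0}^j(-1)^{j-k}\binom jk(k+q)_{j-1}\,\rho_k
\end{equation}
for $1\leq j\leq N$. For each $j$, this is a fixed rational function of $n$ and $r$.

\begin{theorem}\label{thm:exact}
For $n\geq2$ and $r\geq1$,
\[
 H_n(r)=G_n(r)\sum_{j=0}^{N}\tau_j(n,r),
\]
and every term is nonnegative.
\end{theorem}
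\begin{proof}
Write $G=G_n(r)$, and decompose $v=e_{(r,\ldots,r)}$ as $\sum_jv_j$ with $v_j\in V_{N,j}$. Then $H_n(r)=\sum_j\|v_j\|^2$. It suffices to prove
\begin{equation}\label{eq:norm}
 \|v_j\|^2=G\,\tau_j.
\end{equation}
We compute $\|L^{N-k}v\|^2$ in two ways. The multinomial theorem gives
\[
 L^{N-k}v=(N-k)!\binom{r+n-1}{n-1}^{n}
 \sum_{|\alpha|=k}\ \prod_{i=1}^n\frac{\ff r{\alpha_i}}{(n)_{\alpha_i}}\;e_\alpha.
\]
Grouping the vectors $\alpha$ by their nonzero parts, we obtain
\[
 \|L^{N-k}v\|^2=\frac{N!}{k!}\,(k+q)_{N-k}\,G\,\rho_k.
\]
On the other hand, $\|Lu\|^2=\langle u,RLu\rangle$, so Proposition~\ref{prop:decomp} gives
\[
 \|L^{N-k}v\|^2=\sum_{i=0}^k\|v_i\|^2\prod_{l=k+1}^N(l-i)(l+i+q-1).
\]
Comparison yields
\begin{equation}\label{eq:triangular}
 G\rho_k=\sum_{i=0}^k\frac{\ff ki}{(k+q)_i}\,\frac{(N+q)_i}{\ff Ni}\,\|v_i\|^2.
\end{equation}
Since $\rho_0=1$, this proves~\eqref{eq:norm} for $j=0$.

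For $j\geq1$, multiply~\eqref{eq:triangular} by $(-1)^{j-k}\binom jk(k+q)_{j-1}$ and sum over $0\leq k\leq j$. If $i<j$, then $\ff ki(k+q)_{j-1}/(k+q)_i$ is a polynomial in $k$ of degree $j-1$, so its $j$th difference vanishes. The term $i=j$ occurs only at $k=j$, where this quotient equals $j!/(2j+q-1)$. This gives~\eqref{eq:norm}.
\end{proof}

The first terms are $\tau_1=0$ and
\begin{equation}\label{eq:tau2}
 \tau_2(n,r)=\frac{(q+2)(q+3)(n-1)^2}{2q^2(n+1)^2}\cdot
 \frac{N(N+q)}{(N-1)(N+q+1)}.
\end{equation}
In particular, $H_n(r)\geq(1+\tau_2)G_n(r)>G_n(r)$ for all $n\geq2$ and $r\geq1$.

\section{Uniform convergence}\label{sec:conv}

In this section, $C$ and $\kappa$ denote positive absolute constants whose values may change from line to line.

\begin{theorem}\label{thm:tail}
For all $n\geq3$, $r\geq1$, and $1\leq J\leq nr$,
\[
 0\leq1-\frac{G_n(r)}{H_n(r)}\sum_{j<J}\tau_j(n,r)
 \leq\frac{Cn^2}{J(J+n^2-1)}\leq\frac CJ.
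\]
\end{theorem}

We first reduce the theorem to a bound for one ratio. The remaining subsections prove that bound by studying two rows of a random semimagic square.

\subsection{Reduction to a ratio of two counts}

Let $H'$ be the number of tables with row sums $(r+1,r-1,r,\ldots,r)$ and all column sums $r$. Put
\[
 \eta=1-\frac{H'}{H_n(r)},\qquad w=\frac{(r+1)(r+n-1)}n.
\]

\begin{lemma}\label{lem:casimir}
We have
\[
 \frac{G_n(r)}{H_n(r)}\sum_{j=0}^N\omega_j\tau_j=n(n-1)\,(n\eta w-n+1).
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:decomp}, $\sum_j\omega_j\|v_j\|^2=\omega_NH_n(r)-\langle v,RLv\rangle$. The definitions give
\[
 \langle v,RLv\rangle=nr(r+n-1)H_n(r)+n(n-1)(r+1)(r+n-1)H'.
\]
Now use~\eqref{eq:norm}, together with $\omega_N-nr(r+n-1)=n(n-1)r(r+n)$ and $r(r+n)=nw-n+1$.
\end{proof}

\begin{proposition}\label{prop:ratio}
For all $n\geq3$ and $r\geq1$, we have $\eta w\leq1+C/n$.
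\end{proposition}

The proposition bounds the right-hand side of Lemma~\ref{lem:casimir} by $Cn^2$. Since $\tau_j\geq0$ and $\omega_j$ is increasing, Theorem~\ref{thm:tail} follows.

\subsection{Estimates for a single line}

In this subsection and the next two, assume $n\geq100$. Let $A$ be a uniformly random semimagic square with line sum $r$, and put
\[
 \lambda=r/n,\qquad \sigma^2=\lambda(1+\lambda).
\]
Thus $1\leq r\leq n\sigma^2$, $r\leq n\sigma$, and $n\sigma^2\leq w\leq2n\sigma^2$.

For $c\in\N^n$ with $|c|=2r$, let $X_1,\ldots,X_n$ be independent, with $X_i$ uniform on $\{0,\ldots,c_i\}$. Suppose that all entries of $A$ outside two parallel lines are given, and that these two lines add up to $c$. Then the first line has the law of $X$ conditioned on $|X|=r$. Every sum of some of the variables $X_i-c_i/2$ has a symmetric log-concave law, which is therefore unimodal.

Define
\[
 W(c)=\frac16\sum_ic_i(c_i+2),\qquad Q(c)=\sum_{i:\,c_i\geq2}c_i^4.
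\]
Then $|X|$ has variance $W/2$, and $W\geq\max(r,\frac23n\sigma^2)$. Delete the ten largest entries of $c$, and let $s(c)$ and $W^\flat(c)$ be the sum and the value of $W$ for the remaining vector. Call $c$ \emph{concentrated} if $r\geq100$ and $s(c)<r$. Since $6W^\flat\geq s^2/n+2s$, and $n\sigma^2\leq200$ when $r<100$, we have
\begin{equation}\label{eq:flat}
 1+W^\flat\geq
 \begin{cases}
 n\sigma^2/200,&\text{if $c$ is not concentrated},\\
 (1+s)^2/(12n),&\text{always}.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:dom}
Let $x$ be a row or column of $A$, and let $y$ be uniform among the vectors in $\N^n$ of sum $r$. For all positive $z_1,\ldots,z_n$,
\[
 \E\prod_iz_i^{x_i}\leq\E\prod_iz_i^{y_i}.
\]
\end{lemma}
\begin{proof}
Let $x$ be a row, and condition on all columns except $j$ and $k$. Then $b=x_j+x_k$ is fixed. The conditional probability that $x_j=a$ depends only on $|a-b/2|$ and is nonincreasing in it. If $f$ is convex, then $f(a)+f(b-a)$ is nondecreasing in $|a-b/2|$. By Chebyshev's sum inequality, the conditional expectation of $f(x_j)$ is at most the average of $f$ on $\{0,\ldots,b\}$.

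Let $K$ be the Markov operator that chooses a random pair $j,k$ and splits $x_j+x_k$ uniformly. We have shown that $\E f(x)\leq\E(Kf)(x)$ whenever $f$ is a positive mixture of the functions $\prod_iz_i^{x_i}$. The operator $K$ preserves this class, because
\[
 \frac1{b+1}\sum_{a=0}^bz_j^az_k^{b-a}=\int_0^1\bigl(tz_j+(1-t)z_k\bigr)^b\,dt.
\]
Hence $\E f(x)\leq\E(K^mf)(x)$ for all $m$. The chain is symmetric, irreducible, and aperiodic, so $K^mf$ tends to $\E f(y)$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $c$ be the sum of two parallel lines of $A$, and let $\mathcal C$ be the event that $c$ is concentrated. Then
\begin{gather}
 \E Q\leq Cn\sigma^4,\qquad \E(QW)\leq Cn^2\sigma^6,\qquad \E Q^2\leq Cn^3\sigma^8,\label{eq:Q}\\
 \Prob(\mathcal C)\leq Cn^{-40},\qquad
 \E\bigl[(1+s)^{-7}\mathbf 1_{\mathcal C}\bigr]\leq Cn^{-15}r^{-7}.\label{eq:bad}
\end{gather}
\end{lemma}
\begin{proof}
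For a set $S$ of $b$ positions, write $x_S=\sum_{i\in S}x_i$. The variable $y_S$ is binomial with $r$ trials and a $\operatorname{Beta}(b,n-b)$ success probability. Lemma~\ref{lem:dom} therefore gives
\begin{equation}\label{eq:mgf}
 \E(1+t)^{x_S}\leq\sum_k\binom rk\frac{(b)_k}{(n)_k}t^k\leq(1-\lambda t)^{-b}
 \qquad(0\leq t<1/\lambda).
\end{equation}

Each $c_i$ is a sum of two entries of one line, and $\E c_i=2\lambda$. Take $b=2$ and $t=1/(2+2\lambda)$, and subtract the terms of degrees $0$ and $1$. This gives $\sum_{k\geq2}t^k\,\E\binom{c_i}k\leq C(\lambda t)^2$, and hence
\[
 \E\bigl[c_i^k\mathbf 1_{c_i\geq2}\bigr]\leq C\lambda^2(1+\lambda)^{k-2}\qquad(2\leq k\leq8).
\]
At most $m=\min(n,r)\leq2n\lambda/(1+\lambda)$ entries satisfy $c_i\geq2$. With sums restricted to these entries, we have $W\leq r+\sum c_i^2$. Chebyshev's sum inequality then gives
\[
 QW\leq rQ+m\sum c_i^6,\qquad Q^2\leq m\sum c_i^8.
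\]
Taking expectations and using $(1+\lambda)/\lambda\leq2n$ proves~\eqref{eq:Q}.

For~\eqref{eq:bad}, we may assume $r\geq100$. On $\mathcal C$, one of the two lines $x$ satisfies $r-x_S\leq s/2<r/2$ for some set $S$ of ten positions. Taking $t=1/(2\lambda)$ in~\eqref{eq:mgf} gives
\[
 \Prob(x_S>r/2)\leq2^{10}\Bigl(1+\frac n{2r}\Bigr)^{-r/2}
 \leq2^{10}\Bigl(1+\frac n{200}\Bigr)^{-50}.
\]
A union bound over $x$ and $S$ proves the first estimate.

The function $(1+a)^{-14}$ is a positive mixture of exponentials in $a$, and it is at most $14!/(a+1)_{14}$. If $a$ is binomial with parameters $r$ and $p$, then $\E[1/(a+1)_{14}]\leq p^{-14}/(r+1)_{14}$. For $p$ with law $\operatorname{Beta}(n-10,10)$, we have $\E p^{-14}\leq C$. Lemma~\ref{lem:dom} now gives $\E(1+r-x_S)^{-14}\leq Cr^{-14}$. The Cauchy--Schwarz inequality and the same union bound prove the second estimate.
\end{proof}

\subsection{Local estimates for two lines}

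\begin{lemma}\label{lem:local}
Let $c\in\N^n$ have sum $2r$, and put $P(k)=\Prob(|X|=r+k)$.
\begin{enumerate}
\item[(a)] We have
\[
 1-\frac{P(1)}{P(0)}\leq\frac1{W+1}+\frac{CQ\sqrt W}{(1+W^\flat)^{7/2}}.
\]
\item[(b)] Conditioned on $|X|=r$, the law of $(X_1,X_2)$ is within total variation distance $C(c_1+c_2)^2/(1+W^\flat)$ of its unconditioned law.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a_i=c_i(c_i+2)$. For $|\theta|\leq\pi$, let
\[
 \phi_i(\theta)=\frac{\sin((c_i+1)\theta/2)}{(c_i+1)\sin(\theta/2)},\qquad
 \psi_i(\theta)=\cos(\theta/2)^{a_i/3}.
\]
The first function is the characteristic function of $X_i-c_i/2$. We claim that
\begin{equation}\label{eq:single}
 |\phi_i|,\ \psi_i\leq(1+\kappa a_i\theta^2)^{-1/2},\qquad
 |\phi_i-\psi_i|\leq Cc_i^4\theta^4\,\mathbf 1_{c_i\geq2}.
\end{equation}
Indeed, $\psi_i\leq e^{-a_i\theta^2/24}$. If $(c_i+1)|\theta|\geq10$, use $|\phi_i|\leq\pi/((c_i+1)|\theta|)$. Otherwise, let $X_i'$ be an independent copy of $X_i$. Restricting to $|X_i-X_i'|\leq\max(1,(c_i+1)/4)$ gives
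\[
 1-\phi_i^2=\E\bigl[1-\cos(\theta(X_i-X_i'))\bigr]\geq\kappa a_i\theta^2.
\]
For the last inequality in~\eqref{eq:single}, both functions equal $1-a_i\theta^2/24+O(c_i^4\theta^4)$, and they coincide when $c_i\leq1$.

Delete at most two of the $a_i$, and let $6W'$ be the sum of the rest. Arrange these in decreasing order and distribute them cyclically among eight groups. The first group has sum at least $6W'/8$, and every group has sum at least $6W^\flat/8$. The product over the remaining indices thus satisfies
\begin{equation}\label{eq:product}
 \prod(1+\kappa a_i\theta^2)^{-1/2}
 \leq\bigl(1+\tfrac34\kappa W'\theta^2\bigr)^{-1/2}\bigl(1+\tfrac34\kappa W^\flat\theta^2\bigr)^{-7/2},
\end{equation}
where $W'\geq W^\flat$.

For (a), put $\phi=\prod_i\phi_i$ and $\psi=\prod_i\psi_i=\cos(\theta/2)^{2W}$. Replacing one factor at a time and using~\eqref{eq:single} and~\eqref{eq:product} gives
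\[
 |\phi-\psi|\leq CQ\theta^4(1+\kappa W^\flat\theta^2)^{-4}.
\]
The beta integral shows that $\psi(\theta)\bigl(1-\cos\theta-\frac1{W+1}\bigr)$ has integral $0$ over $[-\pi,\pi]$. By Fourier inversion,
\begin{align*}
 P(0)-P(1)-\frac{P(0)}{W+1}
 &=\frac1{2\pi}\int_{-\pi}^{\pi}(\phi-\psi)\Bigl(1-\cos\theta-\frac1{W+1}\Bigr)d\theta\\
 &\leq CQ\,(1+W^\flat)^{-7/2}.
\end{align*}
Unimodality and Chebyshev's inequality give $P(0)\geq\kappa W^{-1/2}$. This proves (a).

For (b), let $\delta=c_1+c_2$, and let $P'$ be the law of $\sum_{i\geq3}(X_i-c_i/2)$. The conditional probability of $(x_1,x_2)$ is proportional to $P'(\delta/2-x_1-x_2)$. These arguments lie in $[-\delta/2,\delta/2]$ and include a mode of $P'$, where $P'\geq\kappa(1+W')^{-1/2}$. By Fourier inversion and~\eqref{eq:product}, any two of these values differ by at most
\[
 C\delta^2\int_{-\pi}^{\pi}\theta^2\prod_{i\geq3}|\phi_i(\theta)|\,d\theta
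 \leq\frac{C\delta^2}{(1+W')^{1/2}(1+W^\flat)}.
\]
The ratio of the smallest conditional probability to the largest is therefore at least $1-C\delta^2/(1+W^\flat)$. This proves (b).
\end{proof}

\subsection{Three quadratic statistics}\label{sec:stein}

Now let $x$ and $y$ be the first two rows of $A$, and let $c=x+y$. Then
\[
 W=r+\frac{Z_1+Z_2+2Z_3}6,
\]
where $Z_1=\sum_jx_j(x_j-1)$, $Z_2=\sum_jy_j(y_j-1)$, and $Z_3=\sum_jx_jy_j$.

\begin{lemma}\label{lem:stein}
We have $|\E(W+1-w)|\leq C\sigma^2$ and $\E(W+1-w)^2\leq Cn\sigma^4$.
\end{lemma}
\begin{proof}
Let $Y$ be one of
\[
 Z_1-\frac{2r(r-1)}{n+1},\qquad Z_2-\frac{2r(r-1)}{n+1},\qquad Z_3-\frac{r^2}n.
\]
The variable $W+1-w$ is a fixed linear combination of these, plus the constant
\[
 \frac1n-\frac{2r(r+n)}{3n(n+1)}=O(\sigma^2).
\]
It suffices to prove the two bounds for $Y$.

For $j<k$, let $K_{jk}$ average a function of $(x,y)$ over independent uniform splittings of $x_j+x_k$ and $y_j+y_k$. Denote these two sums by $b$ and $b'$. After averaging, the two columns contribute $2b(b-1)/3$ to $Z_1$ and $bb'/2$ to $Z_3$. Summation over the pairs gives
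\begin{equation}\label{eq:drift}
 \sum_{j<k}(K_{jk}Y-Y)=-\gamma Y,
\end{equation}
where $\gamma=(n+1)/3$ in the first two cases and $\gamma=n/2$ in the third.

Put $\delta_{jk}=c_j+c_k$ and $g_{jk}=\delta_{jk}^2\mathbf 1_{\delta_{jk}\geq2}$. As the two splittings vary, the oscillation of $Y$ is at most $g_{jk}$, and that of $Y^2$ is at most $2g_{jk}(|Y|+g_{jk})$. The sum $\Gamma=\sum_{j<k}g_{jk}^2$ is at most $16nQ+32r^2$. By~\eqref{eq:Q},
\begin{equation}\label{eq:Gamma}
 \E\Gamma\leq Cn^2\sigma^4,\qquad \E\Gamma^2\leq Cn^5\sigma^8.
\end{equation}

Condition on all columns except $j$ and $k$, and apply Lemma~\ref{lem:local}(b) to the sum of these two columns. Together with~\eqref{eq:flat} and~\eqref{eq:bad}, this gives
\begin{equation}\label{eq:approx}
 |\E(K_{jk}f-f)|\leq
 \E\Bigl[\min\Bigl(1,\frac{C\delta_{jk}^2}{n\sigma^2}\Bigr)\operatorname{osc}_{jk}f\Bigr]
 +Cn^{-40}\max|f|
\end{equation}
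for every function $f$ of $(x,y)$, where $\operatorname{osc}_{jk}$ is the oscillation over the splittings.

Take $f=Y$ and sum over the pairs. Since $|Y|\leq r^2\leq n^2\sigma^2$, equations~\eqref{eq:drift}--\eqref{eq:approx} give
\[
 \gamma\,|\E Y|\leq\frac{C\,\E\Gamma}{n\sigma^2}+C\sigma^2\leq Cn\sigma^2.
\]
Hence $|\E Y|\leq C\sigma^2$.

Next,~\eqref{eq:drift} implies $\sum_{j<k}(K_{jk}Y^2-Y^2)\leq-2\gamma Y^2+\Gamma$. Taking $f=Y^2$ in~\eqref{eq:approx} gives
\[
 2\gamma\,\E Y^2\leq3\,\E\Gamma+\frac{C\,\E(\Gamma|Y|)}{n\sigma^2}+C\sigma^4
 \leq Cn^2\sigma^4+Cn^{3/2}\sigma^2(\E Y^2)^{1/2}.
\]
Since $\gamma\geq n/3$, we obtain $\E Y^2\leq Cn\sigma^4$.
\end{proof}

\subsection{Proof of the ratio bound}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
First let $n\geq100$. Given rows $3,\ldots,n$, there are $P(k)\prod_j(c_j+1)$ completions whose first two row sums are $r+k$ and $r-k$. Since $P(0)>0$ for every $c$,
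\[
 \eta=\E\bigl[1-P(1)/P(0)\bigr].
\]
We estimate the two terms in Lemma~\ref{lem:local}(a). The identity
\[
 \frac1{W+1}=\frac1w-\frac{W+1-w}{w^2}+\frac{(W+1-w)^2}{w^2(W+1)},
\]
Lemma~\ref{lem:stein}, and the bound $W\geq\frac23n\sigma^2$ give
\[
 \E\frac1{W+1}\leq\frac1w+\frac C{n^2\sigma^2}.
\]
By~\eqref{eq:flat} and~\eqref{eq:Q}, the vectors $c$ that are not concentrated contribute at most
\[
 \frac{C\,\E(Q\sqrt W)}{(n\sigma^2)^{7/2}}\leq\frac{C\,\E(QW)}{(n\sigma^2)^4}\leq\frac C{n^2\sigma^2}
\]
to the second term. For concentrated $c$, use $Q\sqrt W\leq Cr^5$. By~\eqref{eq:flat} and~\eqref{eq:bad}, their contribution is at most
\[
 Cr^5n^{7/2}\cdot n^{-15}r^{-7}\leq\frac C{r(r+n)}=\frac C{n^2\sigma^2}.
\]
Multiplication by $w\leq2n\sigma^2$ proves $\eta w\leq1+C/n$.

For the finitely many orders $3\leq n<100$, it suffices to show that $\eta=O_n(r^{-2})$. We use the following theorem of Dahmen and Micchelli, in the form given in~\cite{SV,DPV}. Consider a unimodular list of integer vectors spanning a pointed cone. Let $\mathcal Z$ be the set of their linear combinations with coefficients in $[0,1]$, and let $\mathfrak c$ be an open chamber. Then the vector partition function agrees with a single polynomial at all lattice points of $\mathfrak c-\mathcal Z$. The degree is at most the number of vectors minus their rank.

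The function $T$ is such a partition function, and the degree bound is $d$. Choose a chamber whose closure contains the uniform margins. Let $M_\pm$ be the matrix with entries $\frac12\mp\frac1n$ in row $1$, entries $\frac12\pm\frac1n$ in row $2$, and entries $\frac12$ elsewhere. Since $n\geq3$, its margins lie in the interior of $\mathcal Z$. Adding them to the margins with row sums $(r\pm1,r\mp1,r,\ldots,r)$ and column sums $r$ gives uniform margins. Hence both of these points lie in $\mathfrak c-\mathcal Z$, as does their midpoint. It follows that $2H_n(r)-2H'$ is, up to sign, a second difference of one polynomial of degree at most $d$. It is therefore $O_n(r^{d-2})$, whereas $H_n$ has degree $d$.
\end{proof}

\section{Normalized volumes, complexity, and examples}\label{sec:volume}

\subsection{The volume series}

Let $\tau_j(n)=\lim_{r\to\infty}\tau_j(n,r)$. Explicitly, $\tau_0(n)=1$, and for $j\geq1$,
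\[
 \tau_j(n)=\frac{2j+q-1}{j!}\sum_{k=0}^j(-1)^{j-k}\binom jk\frac{k!\,(q)_{k+j-1}}{q^k}
 \sum_{\mu,\nu\vdash k}T(\mu,\nu)\,\bar w_\mu\bar w_\nu,
\]
where $\bar w_\mu=\ff n\ell\big/\bigl(\prod_im_i!\prod_i(n)_{\mu_i}\bigr)$.

\begin{theorem}\label{thm:volume}
For every $n\geq3$, the numbers $\tau_j(n)$ are nonnegative and
\begin{equation}\label{eq:volume}
 \Vol(\B_n)=\frac{d!\,(n^2-1)!}{(n-1)!^{\,2n}\,n^{n^2-1}}\sum_{j\geq0}\tau_j(n).
\end{equation}
The terms with $j<J$ give a lower bound with relative error at most $Cn^2/(J(J+n^2-1))$.
\end{theorem}
\begin{proof}
As $r\to\infty$, the quantity $d!\,G_n(r)/r^d$ tends to the prefactor in~\eqref{eq:volume}, and $d!\,H_n(r)/r^d$ tends to $\Vol(\B_n)$. Let $r\to\infty$ in Theorem~\ref{thm:tail} with $n$ and $J$ fixed, and then let $J\to\infty$. Nonnegativity follows from Theorem~\ref{thm:exact}.
\end{proof}

The first terms are $\tau_1(n)=0$ and
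\[
 \tau_2(n)=\frac{(q+2)(q+3)(n-1)^2}{2q^2(n+1)^2},\qquad
 \tau_3(n)=\frac{16(q+1)(q+3)(q+5)(n-1)^2(n-2)^2}{3q^4(n+1)^2(n+2)^2}.
\]

\subsection{The algorithm and its complexity}

Given $0<\epsilon<1$, take $J=\lceil C/\epsilon\rceil$. Compute the Kostka numbers of size less than $J$ by the Pieri rule, and obtain the integers $T(\mu,\nu)$ from them. Then evaluate the terms with $j<J$, stopping at $j=nr$ if this comes first. The number of arithmetic operations is polynomial in the number of partitions of $J$, and hence is $\exp(O(\epsilon^{-1/2}))$, independently of $n$ and $r$. Multiplication by the prefactor gives a lower bound for $H_n(r)$ or $\Vol(\B_n)$ with relative error at most $\epsilon$.

\subsection{A calculation at order $3$ and numerical values}

Take $n=3$ and $r=1$, so that $N=3$, $q=9$, and $G_3(1)=243/55$. Only partitions with all parts equal to $1$ have nonzero weight. From $w_{(1,1)}=1/3$ and $w_{(1,1,1)}=1/27$, we find
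\[
 (\rho_0,\rho_1,\rho_2,\rho_3)=\Bigl(1,\ 1,\ \frac{10}9,\ \frac{110}{81}\Bigr).
\]
Formula~\eqref{eq:tau} gives $\tau_2=11/39$ and $\tau_3=80/1053$. Thus
\[
 H_3(1)=\frac{243}{55}\Bigl(1+\frac{11}{39}+\frac{80}{1053}\Bigr)=6.
\]
The corresponding volume series is
\[
 3=\Vol(\B_3)=\frac{560}{243}\Bigl(1+\frac{11}{54}+\frac{448}{32805}+\cdots\Bigr).
\]
The following table compares the first partial sums with the full sums, which are obtained from the volumes listed in~\cite{JXZZ}.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
$n$ & $3$ & $4$ & $5$ & $14$\\
\midrule
$1+\tau_2(n)$ & 1.204 & 1.240 & 1.269 & 1.385\\
$1+\tau_2(n)+\tau_3(n)$ & 1.217 & 1.263 & 1.293 & 1.397\\
$\sum_{j\geq0}\tau_j(n)$ & 1.302 & 1.338 & 1.374 & 1.514\\
\bottomrule
\end{tabular}
\end{center}

\section{Application to the World Cup problem}\label{sec:wc}

The World Cup problem of Ekhad and Zeilberger~\cite{EZ} asks for the number $D_n(r)$ of semimagic squares with zero diagonal. Let $T^0(\alpha,\beta)$ count the tables with zero diagonal, and put $q_0=n(n-1)$ and $N=nr$. Define
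\[
 \rho_k^0=\frac{k!\,(q_0)_k}{(\ff Nk)^2}\sum_{|\alpha|=|\beta|=k}T^0(\alpha,\beta)
 \prod_{i=1}^n\frac{\ff r{\alpha_i}\,\ff r{\beta_i}}{(n-1)_{\alpha_i}(n-1)_{\beta_i}}.
\]
Let $\tau_0^0=1$, and define $\tau_j^0$ by~\eqref{eq:tau} with $q_0$ and $\rho_k^0$ in place of $q$ and $\rho_k$.

\begin{proposition}
For $n\geq2$ and $r\geq1$,
\[
 D_n(r)=\binom{r+n-2}{n-2}^{2n}\binom{N+q_0-1}{q_0-1}^{-1}\sum_{j=0}^N\tau_j^0(n,r).
\]
For each $j$, the term $\tau_j^0$ is a rational function of $n$ and $r$.
\end{proposition}
\begin{proof}
The form $T^0$ is symmetric, and each column has $n-1$ allowed cells. Lemma~\ref{lem:adjoint} therefore holds with $\alpha_i+n-2$ in the definition of $L$ and with $q_0$ in place of $q$. The proofs of Proposition~\ref{prop:decomp} and of~\eqref{eq:norm} use only this lemma and symmetry, so they give the identity. For rationality, group the pairs $(\alpha,\beta)$ under simultaneous permutation of coordinates. For fixed $k$ there are finitely many types, and the number of pairs of each type is a polynomial in $n$.
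\end{proof}

The form $T^0$ is not positive semidefinite, so this argument gives neither nonnegative terms nor an error bound for $D_n(r)$.

\section{Concluding remarks}\label{sec:end}

We have expressed the lattice-point counts and the volumes of all Birkhoff polytopes through one sequence of rational functions. The terms are nonnegative, and a fixed number of them achieves any prescribed relative accuracy at every order and every dilation.

The results have limits. The volume series is infinite, and it does not give the polynomial-time exact formula asked for in~\cite{DK}. We have not computed the constant in Theorem~\ref{thm:tail}, so only the lower bounds are numerically explicit. The positivity of the terms is proved at integer values of $r$, and it does not settle the conjecture that all coefficients of $H_n(r)$ are positive.

The term~\eqref{eq:tau2} decreases in $r$, which suggests asking whether the whole ratio $H_n(r)/G_n(r)$ does so. At $r=1$ this ratio is $\prod_{i<n}(1+i/n^2)$. A positive answer would therefore give $G_n(r)<H_n(r)<e^{1/2}G_n(r)$ for all $n\geq2$ and $r\geq1$.

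\end{document}
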